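# A short proof of the Röckner–Wang log-Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the log-Harnack inequality of Röckner and Wang for semilinear stochastic equations with multiplicative noise in a Hilbert space, with their hypotheses and their constant. The proof examines a single point, where the inequality would fail the most. There, a constant shift of the noise and one application of Itô's formula give a contradiction. No gradient estimate, smoothing of coefficients or successful coupling is needed.

## 1. The theorem

Let $(H,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be a separable Hilbert space with orthonormal basis $(e_i)$. Let $\pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$, and let $W$ be a cylindrical Brownian motion on $H$. Consider

$$
dX_t=(AX_t+F(X_t))\,dt+\sigma(X_t)\,dW_t,\qquad \sigma(x)=Q+B(x). \tag{1}
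$$

The hypotheses are those of Röckner and Wang [RW], who write $\tilde\sigma_0,\tilde\sigma_1$ for $Q,B$.

**(H1)** $A$ is self-adjoint, $Ae_i=-\lambda_ie_i$ with $0\le\lambda_1\le\lambda_2\le\cdots$, and the semigroup $T_t=e^{tA}$ is compact.

**(H2)** $Qe_i=q_ie_i$ with $q_i>0$ and $\sum_i q_i^2/(1+\lambda_i)<\infty$. The operator $Q$ may be unbounded. The diffusion operator dominates $Q^2$, that is,
$$
\|\sigma(x)^*p\|\ge\|Qp\|\qquad\text{for }x\in H,\ p\in\textstyle\bigcup_nH_n .
$$

**(H3)** Each $B(x)$ is Hilbert–Schmidt, and
$$
\|F(x)-F(y)\|+\|B(x)-B(y)\|_{HS}\le C\|x-y\|\qquad\text{for }x,y\in H.
$$

**(H4)** There is $K\in\mathbb R$ such that, whenever $x-y\in\bigcup_nH_n$,
$$
2\langle F(x)-F(y),Q^{-2}(x-y)\rangle+\|Q^{-1}(B(x)-B(y))\|_{HS}^2\le K\|Q^{-1}(x-y)\|^2 .
$$

In [RW] the diffusion operator is written $\sigma^*\sigma$, both in the generator and in (H2). With $\sigma$ acting on $dW$ from the left, this operator is $\sigma\sigma^*$, as stated above and in [Z]. The appendix shows that the hypothesis has to be read in this way.

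Under (H1)–(H3), equation (1) has for each $x\in H$ a unique mean-square continuous mild solution [DZ]:
$$
X_t=T_tx+\int_0^tT_{t-r}F(X_r)\,dr+\int_0^tT_{t-r}\sigma(X_r)\,dW_r .
$$
Put $P_tf(x)=\mathbb Ef(X_t)$ and $\|z\|_0^2=\sum_iq_i^{-2}\langle z,e_i\rangle^2\in[0,\infty]$. Define
$$
c(t)=\Big(2\int_0^te^{-Ks}\,ds\Big)^{-1}=\frac{K}{2(1-e^{-Kt})},
$$
where the last expression means $1/(2t)$ if $K=0$.

**Theorem** ([RW, Theorem 1.1]). *Assume (H1)–(H4). For every strictly positive bounded Borel function $f$ on $H$,*
$$
P_t\log f(x)\le\log P_tf(y)+c(t)\,\|x-y\|_0^2,\qquad t>0,\quad x,y\in H .
$$

## 2. Earlier proofs and what is new

Under a curvature condition the inequality goes back to Bobkov, Gentil and Ledoux [BGL]. Under a condition of type (H4), I know of three methods of proof. The first two are outlined in the survey [W2].

1. **Semigroup interpolation** (Röckner–Wang [RW]). In finite dimensions, one smooths the coefficients so that $P_t$ preserves $C_b^2$ and proves an $L^2$ gradient estimate. One then differentiates $s\mapsto P_s\log P_{t-s}f(x_s)$ along a path $x_s$ and optimizes the path. The passage to $H$ in [RW] uses variational solutions. Wang and Zhang [WZ] extend the method to other classes of noise, working with mild solutions.

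2. **Coupling by change of measure** (Wang [W1] in $\mathbb R^d$, building on [ATW]). A drift that blows up at time $t$ forces two solutions to meet. One must prove that the Girsanov density is uniformly integrable, that the coupled process does not explode, and that the coupling succeeds. S.-Q. Zhang [Z] does this in Hilbert space for bounded $Q$, using a perturbation of $A$ and a locally monotone equation in a Gelfand triple.

3. **Shifted composition** (Altschuler–Chewi [AC, §5.2], in $\mathbb R^d$). One discretizes time, builds an auxiliary shifted chain and iterates a chain rule for relative entropy. One then optimizes the shifts and lets the step size tend to zero.

Each of these methods constructs and controls an interpolation over the whole interval $[0,t]$.

**What is new** is the proof, which needs no such interpolation. It takes one derivative at one point, and the only functions to which it applies Itô's formula are squared norms. Of $P_tf$ it needs only continuity. Its one change of measure is the Cameron–Martin formula for a constant, deterministic drift, so there are no stopping times or uniform integrability estimates. The operator $\sigma$ is never inverted.

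The passage to $H$ is one Gronwall estimate. We project the state but keep all of the noise. This preserves ellipticity, which can be lost when the noise is projected too, as it is in [RW]; see [Z, Remark 1.3].

The ingredients are classical. Doubling the variables at a maximum is a standard device for viscosity solutions [IL], and [PP] explains its relation to coupling. Andrews, Hauer and Slegers [AHS] use a multi-point maximum principle for Harnack inequalities of Li–Yau type. Inequality (6) below is the easy half of the Boué–Dupuis formula [BD] for a constant control, and testing an extremum with a constant control is standard in control theory [FS]. To my knowledge, these ideas have not previously been combined to prove the log-Harnack inequality.

**Background used.** For a finite-dimensional SDE with Lipschitz coefficients driven by $W$, we use the following textbook facts (see [DZ]):

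- The solution exists, is unique pathwise and in law, and has finite moments.
- It is Markov, and it is mean-square continuous jointly in time and the starting point.

We also use the Cameron–Martin formula. For $a\in H$ and $s>0$, the process $(W_r+ra)_{r\le s}$ is a cylindrical Brownian motion under the probability measure $R\,d\mathbb P$, where
$$
R=\exp\big(-\langle a,W_s\rangle-\tfrac s2\|a\|^2\big). \tag{2}
$$

## 3. The maximum principle

Let $V$ be a finite-dimensional Euclidean space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. For a bounded operator $G:H\to V$, write $G^\top:V\to H$ for its adjoint.

**Proposition.** *Let $b:V\to V$ and $g:V\to L(H,V)$ be Lipschitz. Suppose that for all $x,y,z\in V$,*
$$
\|g(y)^\top z\|\ge|z|, \tag{3}
$$
$$
2\,(x-y,\,b(x)-b(y))+\|g(x)-g(y)\|_{HS}^2\le K|x-y|^2. \tag{4}
$$
*Then the semigroup $S_t$ of $dX=b(X)\,dt+g(X)\,dW$ satisfies*
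$$
S_t\varphi(x)\le\log S_te^{\varphi}(y)+c(t)|x-y|^2
$$
*for all bounded continuous $\varphi$, all $t>0$ and all $x,y\in V$.*

**Proof.** The functions
$$
u(t,x)=S_t\varphi(x),\qquad v(t,y)=\log S_te^{\varphi}(y)
$$
are continuous on $[0,\infty)\times V$, bounded by $\|\varphi\|_\infty$, and equal to $\varphi$ at $t=0$. Since $(1/c)'=2e^{-Kt}=2-K/c$, we have
$$
Kc-c'=2c^2. \tag{5}
$$
By linear growth, there is $\Lambda\ge1$ with
$$
2(x,b(x))+\|g(x)\|_{HS}^2\le(\Lambda-1)(1+|x|^2)\qquad\text{for all }x\in V.
$$
Fix $\varepsilon>0$. For $t>0$ and $x,y\in V$, put
$$
\psi(t,x,y)=c(t)|x-y|^2+\varepsilon e^{\Lambda t}(1+|x|^2),
$$
$$
\Phi(t,x,y)=u(t,x)-v(t,y)-\psi(t,x,y).
$$
It suffices to show that $\Phi<0$ everywhere and then let $\varepsilon\downarrow0$. Suppose instead that the set $M=\{\Phi\ge0\}$ is nonempty.

*Step 1: $\Phi$ attains its maximum.* On $M$ we have $\psi\le2\|\varphi\|_\infty$. This bounds $t$ and $x$. It also gives $|x-y|^2\le2\|\varphi\|_\infty/c(t)$, which bounds $y$.

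Suppose $t\to0$ along a sequence in $M$. Then $c(t)\to\infty$, so $x-y\to0$. By uniform continuity on bounded sets, $u(t,x)-v(t,y)\to0$. This is impossible, because $u-v\ge\psi\ge\varepsilon$ on $M$.

Thus $M$ is compact, and $\Phi$ attains its global maximum at a point $(t,x,y)$ with $t>0$. Fix this point and set
$$
z=x-y,\qquad a=2c(t)\,g(y)^\top z\in H.
$$

*Step 2: shift the noise by $a$.* Let $X$ be the solution started at $x$ and driven by $W$. Let $Y$ be the solution started at $y$ and driven by $W_r+ra$, that is,
$$
dY_r=\big(b(Y_r)+g(Y_r)a\big)\,dr+g(Y_r)\,dW_r,\qquad Y_0=y .
$$
This equation again has Lipschitz coefficients. Let $0<s<t$, and let $R$ be as in (2). The semigroup property and the Cameron–Martin formula give
$$
\mathbb E\,u(t-s,X_s)=u(t,x),\qquad \mathbb E\big[R\,e^{v(t-s,Y_s)}\big]=e^{v(t,y)} .
$$
Take logarithms in the second identity and apply Jensen's inequality. As $\mathbb E\log R=-\frac s2\|a\|^2$, we obtain
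$$
\mathbb E\,v(t-s,Y_s)\le v(t,y)+\tfrac s2\|a\|^2. \tag{6}
$$
By maximality, $\mathbb E\,\Phi(t-s,X_s,Y_s)\le\Phi(t,x,y)$. The terms with $u$ cancel, and (6) leaves
$$
\frac{\mathbb E\,\psi(t-s,X_s,Y_s)-\psi(t,x,y)}{s}\ \ge\ -\tfrac12\|a\|^2. \tag{7}
$$

*Step 3: let $s\downarrow0$.* By Itô's formula, (4) and the choice of $\Lambda$,
$$
\frac{d}{ds}\Big|_{s=0}\mathbb E|X_s-Y_s|^2\le K|z|^2-2(z,g(y)a),
$$
$$
\frac{d}{ds}\Big|_{s=0}e^{\Lambda(t-s)}\,\mathbb E(1+|X_s|^2)\le-e^{\Lambda t}(1+|x|^2)\le-1 .
$$
Write $c=c(t)$, and note that $2c\,(z,g(y)a)=\|a\|^2$. Letting $s\downarrow 0$ in (7) therefore gives
$$
-\tfrac12\|a\|^2\le(Kc-c')|z|^2-\|a\|^2-\varepsilon .
$$
By (5), the definition of $a$, and (3),
$$
\varepsilon\le2c^2|z|^2-\tfrac12\|a\|^2=2c^2\big(|z|^2-\|g(y)^\top z\|^2\big)\le0 .
$$
This is a contradiction. ∎

## 4. Proof of the theorem

*Projection.* Take $V=H_n$ with the inner product $(z,z')=\langle z,Q^{-2}z'\rangle$, so that $|z|=\|z\|_0$. For $x\in H_n$, set
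$$
b(x)=Ax+\pi_nF(x),\qquad g(x)=Q\pi_n+\pi_nB(x)\ :\ H\to H_n .
$$
These maps are Lipschitz by (H3). We have $g(y)^\top z=\sigma(y)^*Q^{-2}z$, so (H2) with $p=Q^{-2}z$ gives (3). Condition (4) follows from (H4), because $(z,Az)\le0$ and $\pi_n$ is a contraction commuting with $Q^{-1}$.

Let $P_t^n$ be the corresponding semigroup. Since $\|\pi_n(x-y)\|_0\le\|x-y\|_0$, the Proposition gives, for $\varphi\in C_b(H)$ and $x,y\in H$,
$$
P_t^n\varphi(\pi_nx)\le\log P_t^ne^{\varphi}(\pi_ny)+c(t)\|x-y\|_0^2. \tag{8}
$$

*Convergence.* Let $X$ solve (1) from $x$, and let $X^n$ solve the projected equation from $\pi_nx$. Write $X^n$ in mild form. Since $\pi_n$ commutes with $T_s$, the initial values and the terms with $Q$ cancel in the difference:
$$
\pi_nX_s-X_s^n=\pi_n\!\int_0^sT_{s-r}\big(F(X_r)-F(X_r^n)\big)\,dr+\pi_n\!\int_0^sT_{s-r}\big(B(X_r)-B(X_r^n)\big)\,dW_r .
$$
Put $\delta_n=\sup_{s\le t}\mathbb E\|X_s-\pi_nX_s\|^2$. The functions under the supremum are continuous in $s$ and decrease to $0$ as $n\to\infty$. Hence $\delta_n\to0$ by Dini's theorem.

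Pythagoras' theorem, the Cauchy–Schwarz inequality, the Itô isometry and (H3) give, for $s\le t$,
$$
\mathbb E\|X_s-X_s^n\|^2\le\delta_n+2C^2(1+t)\int_0^s\mathbb E\|X_r-X_r^n\|^2\,dr .
$$
By Gronwall's lemma, $X_t^n\to X_t$ in $L^2$. The same holds for the starting point $y$. Letting $n\to\infty$ in (8), we get
$$
P_t\varphi(x)\le\log P_te^{\varphi}(y)+c(t)\|x-y\|_0^2,\qquad\varphi\in C_b(H). \tag{9}
$$

*Borel functions.* Every bounded Borel $\varphi$ is the limit of a uniformly bounded sequence in $C_b(H)$, almost everywhere for the finite measure $P_t(x,\cdot)+P_t(y,\cdot)$. So (9) holds for such $\varphi$ by dominated convergence. Take $\varphi=\log(f+\eta)\ge\log f$ with $\eta>0$, and let $\eta\downarrow0$. ∎

## Appendix. The order of the factors in (H2)

This appendix is not used in the proof. It shows that the theorem would be false if the notation $\sigma^*\sigma\ge Q^2$ of [RW] were taken to mean $\|\sigma(x)p\|\ge\|Qp\|$.

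Let $F=0$, $\lambda_1=\lambda_2=0$, and $\lambda_i=i^2$ for $i\ge3$. Let $q_2=2$ and $q_i=1$ for $i\ne2$. Let $\sigma$ be constant, with
$$
\sigma e_1=e_2,\qquad\sigma e_2=2e_1,\qquad\sigma e_i=e_i\quad(i\ge3).
$$
Then $\|\sigma p\|=\|Qp\|$ for all $p$, and the remaining hypotheses hold with $K=0$. The second coordinate of $X$ is a standard Brownian motion started at $\langle x,e_2\rangle$.

Take $t=1$, $x=e_2$, $y=0$ and $f(\xi)=\min\{e^{\langle\xi,e_2\rangle},m\}$. As $m\to\infty$, the inequality would become $1\le\frac12+\frac18$, which is false.
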